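\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\title{A short existence proof for spheres minimizing curvature functionals in non-compact $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of three theorems of Mondino and Schygulla, under their original hypotheses. The first provides a smooth embedded sphere minimizing $\frac14\int|H|^2$ in a compactly supported perturbation of euclidean $3$-space. The other two provide smooth immersed spheres minimizing $\int(\frac12|A|^2+1)$ and $\int(\frac14|H|^2+1)$ in asymptotically euclidean or hyperbolic $3$-manifolds. Compactness comes from one observation: the total Gauss curvature of a disc is a multiple of $4\pi$, up to the square of the length of its normal field along the boundary. Smoothness comes from a reverse H\"older inequality and the linear theory of the Laplacian. No varifolds, graphical decompositions, compensated compactness, bubble trees or conservation laws are used.
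\end{abstract}

\begin{center}
{\bf AMS subject classification:} 53C42, 49Q10, 58E99, 35J60
\end{center}

\section{Introduction}
This note returns to the paper \cite{MS} of Mondino and Schygulla, which extended to non-compact ambient spaces the existence theory of Kuwert, Mondino and Schygulla \cite{KMS} for spheres minimizing curvature functionals. The theorems below are theirs; our contribution is the proof. They concern two settings, a perturbation of $\R^3$ and a class of manifolds of bounded geometry.

Let $(M,h)$ be a smooth Riemannian $3$-manifold without boundary, with sectional curvature $K^M$ and scalar curvature $R^M$, and let $[\Sp^2,M]$ be the set of smooth immersions $f:\Sp^2\to M$. We write $g=f^*h$ for the induced metric, $\mu$ for its area measure and $K_g$ for its Gauss curvature. The second fundamental form is $A$, with trace $H$ and tracefree part $A^\circ$. Put
$$
W(f)=\frac14\int_{\Sp^2}|H|^2\,d\mu,\qquad W^\circ(f)=\frac12\int_{\Sp^2}|A^\circ|^2\,d\mu .
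$$
If $K^M_f$ is the sectional curvature of the tangent plane of $f$, the Gauss equation and the Gauss--Bonnet theorem read
\begin{equation}\label{Gauss}
K_g=K^M_f+\tfrac14|H|^2-\tfrac12|A^\circ|^2,\qquad W(f)-W^\circ(f)+\int_{\Sp^2}K^M_f\,d\mu=4\pi .
\end{equation}
In the first setting $M=\R^3$, and $\delta$ denotes the euclidean metric.

\begin{thm}\label{T1}
There is a universal constant $\kappa_0>0$ with the following property. Let $h$ be a smooth metric on $M=\R^3$ such that $\spt(h-\delta)$ lies in a euclidean ball $B_{r_0}(x_0)$ and
$$
|h-\delta|\le\eta,\qquad |Dh|\le\theta,\qquad \eta+r_0\theta\le\kappa_0 .
$$
If $R^M(\bar x)>0$ at some point $\bar x$, then $W$ attains its infimum on $[\Sp^2,M]$, and every minimizer is an embedding.
\end{thm}

In the second setting $M$ is non-compact, and we consider the conditions
\begin{itemize}
\item[i)] $|K^M|\le\Lambda<\infty$;
\item[ii)] the injectivity radius of $M$ is at least $\bar\rho>0$;
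\item[iiia)] the complement of a compact set in $M$ is isometric to the complement of a compact set in $(\R^3,h)$, where $|h-\delta|+|Dh|\to0$ as $|x|\to\infty$;
\item[iiib)] $K^M\le0$ outside a compact set.
\end{itemize}
The functionals are
$$
E_1(f)=\int_{\Sp^2}\Big(\frac{|A|^2}{2}+1\Big)d\mu,\qquad W_1(f)=\int_{\Sp^2}\Big(\frac{|H|^2}{4}+1\Big)d\mu .
$$

\begin{thm}\label{T2}
Assume {\rm i)}, {\rm ii)} and one of {\rm iiia)}, {\rm iiib)}. If $R^M(\bar x)>6$ at some point $\bar x$, then $E_1$ attains its infimum on $[\Sp^2,M]$.
\end{thm}

\begin{thm}\label{T3}
Under the assumptions of Theorem \ref{T2}, if also $K^M\le2$, then $W_1$ attains its infimum on $[\Sp^2,M]$.
\end{thm}

Two methods are known for such problems. The proofs in \cite{MS,KMS} follow Simon \cite{Si}. One takes a varifold limit, decomposes the surfaces into graphs and small exceptional discs, and removes the points where curvature concentrates. One then recovers an immersion from the limit measure and applies a regularity lemma for fourth order equations.

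The second method, due to Rivi\`ere \cite{Riv} and Kuwert and Li \cite{KL}, uses conformal parametrizations. It was carried over to Riemannian manifolds by Mondino and Rivi\`ere \cite{MR1,MR2}, Chen and Li \cite{CL} and Wei \cite{Wei}, and it is the closest to ours. There the conformal factor is controlled by compensated compactness \cite{MuS,Hel}, and the limit is in general a tree of branched spheres. Smoothness is derived in \cite{MR2} from a system of conservation laws. For the nearly round spheres of Theorem \ref{T1}, compactness could also be taken from the rigidity theorem of De Lellis and M\"uller \cite{DLM}.

We also parametrize conformally, but use none of these results. Since $\frac12|A|^2=\frac14|H|^2+\frac12|A^\circ|^2$, the functionals $W$, $W_1$, $E_1$ are the cases $(\sigma,\tau)=(0,0),(0,1),(1,1)$ of
$$
F(f)=W(f)+\sigma W^\circ(f)+\tau\mu(\Sp^2),\qquad\sigma,\tau\ge0 .
$$
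We treat them together, by means of one existence criterion (Theorem \ref{crit}). Its proof has two parts.

For compactness, we show that the total curvature of a disc is close to $4\pi\Z$ (Lemma \ref{quant}). Integration in the radius then bounds the conformal factor and determines its growth at the only point where it may degenerate. A look at one sublevel set shows that this point is not a branch point. The bound on discs is a variant of the M\"uller--\v{S}ver\'ak estimate \cite{MuS}; see also \cite{KL,PT}. Integrating an isoperimetric inequality over the level curves of a Green function is familiar from Wente's inequality \cite{Wen,Top}. The use of $4\pi$ rather than $2\pi$ plays the role of the degree argument in \cite{KMS}.

For regularity, we replace the minimizer inside a well chosen circle, an idea of Simon \cite{Si}. In a conformal parametrization this gives a reverse H\"older inequality at once, and afterwards only the Laplacian has to be inverted.

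Besides basic Riemannian geometry and Sobolev spaces, we quote the uniformization theorem, Stiefel's theorem on $3$-manifolds, the trace theorem, Gehring's lemma and the interior estimates for $\Delta$. Each is stated where it is used.

Section 2 proves Theorem \ref{T1}: first the a priori estimates, in which an explicit bound replaces the blow-down argument of \cite{MS}, and then the criterion. Section 3 verifies the hypotheses of the criterion for Theorems \ref{T2} and \ref{T3}.

\section{Proof of Theorem \ref{T1}}
\subsection{Monotonicity and comparison with the euclidean metric}
For surfaces in $\R^3$, the subscripts $e$ and $h$ indicate whether a quantity is computed with $\delta$ or with $h$. The first lemma is a form of Simon's monotonicity formula \cite{Si}.

\begin{lem}\label{mono}
Let $f\in[\Sp^2,\R^3]$, $y\in\R^3$ and $d=|f-y|$. For every $s>0$ and every Borel set $E\subset\Sp^2$,
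\begin{align}
\mu_e(\{d<s\})&\le s^2\,W_e(f),\label{area}\\
4\pi\,\#f^{-1}(y)&\le\frac14\int_{\Sp^2\setminus E}|H_e|^2\,d\mu_e+2\int_E\frac{|H_e|}{d}\,d\mu_e.\label{LY}
\end{align}
\end{lem}

\begin{pf}
The field $X=(f-y)/\max(d,s)^2$ has tangential divergence $2s^{-2}$ where $d<s$, and $2|X^\perp|^2$ almost everywhere else. The formula $\int\diver X\,d\mu_e=-\int\langle H_e,X\rangle\,d\mu_e$ gives
$$
2s^{-2}\mu_e(\{d<s\})=\int_{\{d<s\}}-\langle H_e,X\rangle\,d\mu_e+\int_{\{d\ge s\}}\big(-\langle H_e,X^\perp\rangle-2|X^\perp|^2\big)\,d\mu_e .
$$
The first integrand is at most $|H_e|/s\le s^{-2}+\frac14|H_e|^2$. The second is at most $\min(\frac18|H_e|^2,|H_e|/d)$. This proves \eqref{area}. As $s\to0$, the left side tends to $2\pi\,\#f^{-1}(y)$ and the first integral to $0$, which proves \eqref{LY}.
\end{pf}

Taking $E=\emptyset$, we recover the facts that $W_e\ge4\pi$ and that $f$ is an embedding if $W_e(f)<8\pi$ \cite{LY}. The next lemma is an $L^2$ version of the comparison estimates of \cite{MS,KMS}.

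\begin{lem}\label{comp}
Let $f\in[\Sp^2,\R^3]$ and let $h$ be a metric with $|h-\delta|\le\eta\le\frac12$ along $f$. Then, with a universal constant $C$,
$$
\Big|\sqrt{W_h}-\sqrt{W_e}\Big|+\Big|\sqrt{W^\circ_h}-\sqrt{W^\circ_e}\Big|\le C\eta\sqrt{W_e}+C\|(Dh)\circ f\|_{L^2(\mu_e)} .
$$
\end{lem}

\begin{pf}
Let $n$ be a euclidean unit covector annihilating the tangent plane, and let $\Gamma$ denote the Christoffel symbols of $h$. The scalar second fundamental forms are related by
$$
A_h=\big(A_e+n(\Gamma(df,df))\big)/|n|_h .
$$
Here $|\Gamma|\le C|Dh|$ and $|n|_h=1+O(\eta)$, and the induced metrics agree up to a factor $1+O(\eta)$. Hence $|H_h-H_e|+|A_h^\circ-A_e^\circ|\le C\eta|A_e|+C|Dh|$. Take $L^2$ norms and use $\int|A_e|^2d\mu_e=4W_e-8\pi$, which follows from \eqref{Gauss}.
\end{pf}

\subsection{A priori estimates for spheres with $W<4\pi$}
Small geodesic spheres serve as test surfaces, as in \cite{Mon,KMS,MS}.

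\begin{lem}\label{test}
In any $(M,h)$, if $R^M(\bar x)>6\tau$ at some point, then $\inf_{[\Sp^2,M]}F<4\pi$.
\end{lem}

\begin{pf}
The geodesic sphere of radius $\rho$ about $\bar x$ has area $4\pi\rho^2+O(\rho^4)$ and principal curvatures $\rho^{-1}+O(\rho)$. Thus $W^\circ=O(\rho^4)$. The mean of $K^M$ over the planes in $T_{\bar x}M$ is $R^M(\bar x)/6$. So \eqref{Gauss} gives $F=4\pi+4\pi\rho^2\big(\tau-R^M(\bar x)/6\big)+O(\rho^3)$.
\end{pf}

\begin{pro}\label{apriori}
Let $h$ be as in Theorem \ref{T1}, with $\kappa_0$ small enough, and let $f\in[\Sp^2,\R^3]$ satisfy $W_h(f)<4\pi$. Then $f$ is an embedding, $W_h^\circ(f)\le\pi$, and
$$
|f-x_0|\le R:=r_0+\frac{20\pi r_0}{4\pi-W_h(f)},\qquad\mu_h(\Sp^2)\le CR^2 .
$$
\end{pro}

\begin{pf}
Let $E=f^{-1}(B_{r_0}(x_0))$. By \eqref{area}, $\mu_e(E)\le r_0^2W_e$. Hence the right side in Lemma \ref{comp} is at most $C\kappa_0\sqrt{W_e}$. For small $\kappa_0$ it follows that $W_e\le4\pi+C\kappa_0\le5\pi$, so $f$ is an embedding. It also follows that $W_e^\circ=W_e-4\pi\le C\kappa_0$, and then that $W_h^\circ\le C\kappa_0\le\pi$.

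Let $y\in f(\Sp^2)$ with $|y-x_0|>r_0$. Outside $E$ the euclidean and the perturbed quantities coincide. So \eqref{LY} and the Cauchy--Schwarz inequality give
$$
4\pi\le W_h+\frac{2\|H_e\|_{L^2(\mu_e)}\,\mu_e(E)^{1/2}}{|y-x_0|-r_0}\le W_h+\frac{4r_0W_e}{|y-x_0|-r_0}.
$$
Thus $|y-x_0|\le R$. The area bound follows from \eqref{area}.
\end{pf}

\subsection{Existence of a weak minimizer}
In this subsection and the next, $(M,h)$ and $\sigma,\tau\ge0$ are arbitrary. We prove the following criterion.

\begin{thm}\label{crit}
Suppose that $F$ has a minimizing sequence $f_k\in[\Sp^2,M]$ with images in a fixed compact set, with bounded areas, and with
$$
\limsup_{k\to\infty}W(f_k)<4\pi,\qquad\limsup_{k\to\infty}W^\circ(f_k)<4\pi .
$$
Then $F$ attains its infimum on $[\Sp^2,M]$.
\end{thm}

A \emph{weak immersion} is a Lipschitz map $f:\Sp^2\to M$, of class $W^{2,2}$ in local charts, such that $f^*h\ge c\,g_{\Sp^2}$ almost everywhere for some $c>0$. Its second fundamental form is $A_{ij}=(\partial_{ij}f+\Gamma(f)(\partial_if,\partial_jf))^\perp$. So in charts the integrands of $W$, $W^\circ$ and $F$ are sums of squares of affine functions of $D^2f$. Their coefficients are smooth functions of $(f,Df)$ wherever $Df$ has rank two.

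If $f$ is conformal, say $g=e^{2\la}|dz|^2$, then
\begin{equation}\label{Lap}
\Delta f+\sum_i\Gamma(f)(\partial_if,\partial_if)=e^{2\la}H .
\end{equation}
Indeed the left side is normal, since its product with $\partial_jf$ is $\sum_i(\partial_ig_{ij}-\frac12\partial_jg_{ii})=0$.

The next lemma is proved by the mollification argument of Schoen and Uhlenbeck \cite{SU}; its use for immersions is noted in \cite{KL}.

\begin{lem}\label{approx}
Every weak immersion $f$ satisfies $F(f)\ge\inf_{[\Sp^2,M]}F$ and the integral identity in \eqref{Gauss}.
\end{lem}

\begin{pf}
Embed $M$ in some $\R^N$, and let $\Pi$ be the nearest point projection onto $M$, defined near $f(\Sp^2)$. Mollify $f$ at scale $t$ in finitely many charts of $\Sp^2$, and patch the results with a partition of unity. The maps $f_t:\Sp^2\to\R^N$ so obtained are smooth and uniformly Lipschitz. They converge to $f$ uniformly and in $W^{2,2}$.

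Up to an error $O(t)$, the matrix $Df_t(x)$ is a mean of $Df$ over $B=B_{Ct}(x)$ with a weight bounded by $Ct^{-2}$. By Poincar\'e's inequality,
$$
\frac1{|B|}\int_B|Df-Df_t(x)|\le C\|D^2f\|_{L^2(B)}+Ct,
$$
and the right side tends to $0$ uniformly in $x$. So $(f_t,Df_t)$ is uniformly close to the essential range of $(f,Df)$. This range is a compact set of pairs $(y,P)$, where $P$ has rank two and takes values in $T_yM$. Hence, for small $t$, the maps $\Pi\circ f_t$ are smooth immersions, uniformly Lipschitz and uniformly nondegenerate. They converge to $f$ in $W^{2,2}$, so all the integrals in question converge.
\end{pf}

The following lemma is the source of compactness.

\begin{lem}\label{quant}
For each compact set $\mathcal K\subset M$ there is a constant $C$ such that, for every $f\in[\Sp^2,M]$ with image in $\mathcal K$ and every smoothly bounded disc $D\subset\Sp^2$,
$$
\dist\Big(\int_DK_g\,d\mu,\ 4\pi\Z\Big)\le C\ell^2,\qquad\text{where }\ \ell=\int_{\partial D}\sqrt{1+|A|^2}\,ds_g .
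$$
\end{lem}

\begin{pf}
Since $f$ lifts to the orientation cover, we may assume that $M$ is oriented. Let $p:SM\to M$ be the unit tangent bundle, with the Sasaki metric. Let $\xi\to SM$ be the oriented plane bundle whose fibre over $v$ is $v^\perp$. Projecting the Levi-Civita connection gives a connection on $\xi$; let $\Omega$ be its curvature form. The unit normal $\nu:\Sp^2\to SM$ of $f$ pulls $\xi$ back to $T\Sp^2$ with the Levi-Civita connection of $g$. Thus $\nu^*\Omega=\pm K_g\,d\mu$.

For a Lipschitz map $u:\Sp^2\to SM$, the number $\frac1{2\pi}\int u^*\Omega$ is the Euler number of $u^*\xi$, and modulo $2$ it equals $w_2(u^*\xi)$. Now $\xi\oplus\R=p^*TM$, and by Stiefel's theorem $w_2(TM)=0$ for every orientable $3$-manifold. (See \cite[Problem 12-B]{MiS}; the non-compact case follows by doubling a compact domain.) Therefore $\int u^*\Omega\in4\pi\Z$.

The loop $\nu|_{\partial D}$ lies in the compact set $p^{-1}(\mathcal K)$ and has length at most $\ell$. If $\ell$ is below some $\ell_0(\mathcal K)>0$, the loop lies in one of finitely many fixed coordinate balls, and there it bounds a cone of area at most $C\ell^2$. Closing $\nu|_D$ with this cone gives a map $u$ as above, and the claim follows. If $\ell\ge\ell_0$, the claim is trivial, because its left side is at most $2\pi$.
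\end{pf}

Now let $f_k$ be as in Theorem \ref{crit}. Constants $C$ will not depend on $k$, and we sometimes omit this index. After discarding finitely many terms, $W(f_k)$ and $W^\circ(f_k)$ are at most $4\pi-2\ve$ for some $\ve>0$. Choose $a>0$ with $a|K^M|\le\ve$ on the compact set containing the images. By \eqref{Gauss}, for Borel sets $E\subset\Sp^2$,
\begin{equation}\label{small}
\mu(E)\le a\quad\Longrightarrow\quad\Big|\int_EK_g\,d\mu\Big|\le4\pi-\ve .
\end{equation}
In particular $\mu(\Sp^2)>a$. We also have $\int(1+|A|^2+|K_g|)\,d\mu\le C$.

By the uniformization theorem, every smooth metric on $\Sp^2$ is conformally equivalent to the round one. So we may assume that $f_k$ is conformal on $\Sp^2=\C\cup\{\infty\}$. Write $g=e^{2\la}|dz|^2$, so that $-\Delta\la=K_ge^{2\la}$. Let $\bar\la(z,r)$ be the mean of $\la$ over $\partial B_r(z)$, and set $m(z,r)=\int_{B_r(z)}K_g\,d\mu$. The divergence theorem gives
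\begin{equation}\label{slope}
r\,\partial_r\bar\la(z,r)=-\frac{m(z,r)}{2\pi}.
\end{equation}

The function $\la(z)+\frac1{2\pi}\int\log|z-\zeta|\,K_g\,d\mu(\zeta)$ is harmonic on $\C$. It is bounded, since $\la=-2\log|z|+O(1)$ at infinity and the total curvature is $4\pi$. Hence it is constant. The mean of $\log|\cdot-\zeta|$ over $\partial B_r(z)$ is $\log\max(|z-\zeta|,r)$, which is $\frac1r$-Lipschitz in $z$. Therefore
\begin{equation}\label{centre}
|\bar\la(z,r)-\bar\la(z',r)|\le C\,\frac{|z-z'|}{r}.
\end{equation}

\begin{lem}\label{ann}
Let $z\in\C$ and $0\le r_1<r_2$. If the annulus $\{r_1<|\zeta-z|<r_2\}$ has area at most $a$, then there is an integer $n$ with $|n|\le C$ and
\begin{equation}\label{int}
\int_{r_1}^{r_2}|m(z,r)-4\pi n|\,\frac{dr}{r}\le C .
\end{equation}
If $r_1=0$, then $n=0$ and $|\la(z)-\bar\la(z,r_2)|\le C$.
\end{lem}

\begin{pf}
Lemma \ref{quant} and the Cauchy--Schwarz inequality give
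$$
\dist(m(z,r),4\pi\Z)\le Cr\int_{\partial B_r(z)}(1+|A|^2)e^{2\la}\,|d\zeta| .
$$
Hence $\int_0^\infty\dist(m(z,r),4\pi\Z)\frac{dr}r\le C\int(1+|A|^2)\,d\mu\le C$.

By \eqref{small}, the values $m(z,r)$ for $r_1\le r\le r_2$ fill an interval $J$ of length at most $4\pi-\ve$. Let $4\pi n$ be a point of $4\pi\Z$ nearest to $J$. All other points of $4\pi\Z$ are at distance at least $\ve/2$ from $J$. So for $t\in J$ we have $|t-4\pi n|\le\frac{12\pi}{\ve}\dist(t,4\pi\Z)$, and \eqref{int} follows. Also $|n|\le C$, since $|m|\le C$. If $r_1=0$, then $0\in J$, so $n=0$, and the last claim follows from \eqref{slope}.
\end{pf}

\begin{pro}\label{exist}
There is a conformal weak immersion $f:\Sp^2\to M$ that minimizes $F$ among all weak immersions, and $F(f)=\inf_{[\Sp^2,M]}F$.
\end{pro}

\begin{pf}
\emph{Step 1: a limit on $\C$.} The function $r\mapsto\max_z\mu_k(B_r(z))$ is continuous and increases from $0$ to $\mu_k(\Sp^2)>a$. After an affine change of the variable $z$ we may therefore assume
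$$
\max_{z\in\C}\mu_k(B_1(z))=\mu_k(B_1(0))=a .
$$
By Lemma \ref{ann} and \eqref{centre}, $|\la_k(z)-\la_k(0)|\le C(1+|z|)$. Since $\int_{B_1(0)}e^{2\la_k}=a$, also $|\la_k(0)|\le C$. So the $\la_k$ are locally uniformly bounded on $\C$.

By the Arzel\`a--Ascoli theorem, a subsequence of $f_k$ converges locally uniformly to a map $f:\C\to M$. In charts, \eqref{Lap} bounds $\Delta f_k$ in $L^2_{loc}$. So we may assume that $f_k\rightharpoonup f$ in $W^{2,2}_{loc}$ and $Df_k\to Df$ almost everywhere. Then $f$ is conformal, its conformal factor $\la=\lim\la_k$ is locally bounded, and its area is finite. The affine functions of $D^2f_k$ whose squares form the integrands converge weakly in $L^2_{loc}$. Hence, integrating over $\C$,
\begin{equation}\label{lsc}
F(f)\le\liminf_{k\to\infty}F(f_k)=\inf_{[\Sp^2,M]}F .
\end{equation}

\emph{Step 2: growth at infinity.} Fix $R_0\ge1$ such that $\mu(\{|z|>R_0\})<a$ for the limit $f$. From now on constants may depend on $R_0$. There are radii $R_k\to\infty$ with $\mu_k(\{R_0<|z|<R_k\})\le a$ for large $k$. Apply Lemma \ref{ann} to these annuli. Along a subsequence the integer $n$ does not depend on $k$, and \eqref{slope} gives
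$$
|\bar\la_k(0,r)+2n\log r|\le C\qquad\text{for }R_0\le r\le R_k .
$$
If $2R_0\le|z|\le R_k/2$, the disc $B_{|z|/2}(z)$ lies in the annulus. By Lemma \ref{ann} and \eqref{centre}, $\la_k(z)$ then differs from $\bar\la_k(0,|z|/2)$ by at most $C$. Thus
\begin{equation}\label{growth}
\big|\la_k(z)+2n\log|z|\big|\le C\qquad\text{for }2R_0\le|z|\le R_k/2 .
\end{equation}
The same bound holds for $\la$ on $\{|z|\ge2R_0\}$. Since $f$ has finite area, $n\ge1$.

\emph{Step 3: $n=1$.} In the coordinate $w=1/z$ the conformal factor of $f_k$ is $\psi_k=\la_k+2\log|z|$, which is smooth at $w=0$. Since $n\ge1$, \eqref{growth} gives $\psi_k\le C_1$ for $2R_0\le|z|\le R_k/2$. Fix $R_1\ge2R_0$ with $\pi e^{2C_1+2}R_1^{-2}\le a$.

For $R_1\le r\le R_k/2$, let $D=\{|w|<1/r\}$, and let $s\in(C_1,C_1+1)$ be a regular value of $\psi_k|_D$. The set $U=D\cap\{\psi_k>s\}$, possibly empty, has compact closure in $D$. Therefore
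$$
\int_UK_{g_k}\,d\mu_k=-\int_U\Delta\psi_k=\int_{\partial U}|\nabla\psi_k|\ge0 .
$$
The rest of $D$ has area $\mu_k(D\setminus U)\le\pi e^{2s}r^{-2}\le a$, so \eqref{small} applies to it. Adding the two parts,
$$
4\pi-m_k(0,r)=\int_DK_{g_k}\,d\mu_k\ge-4\pi+\ve .
$$
Thus $m_k(0,r)\le8\pi-\ve$ for all these $r$. If $n\ge2$, then \eqref{int} gives $\ve\log\frac{R_k}{2R_1}\le C$, which is false for large $k$. Hence $n=1$.

\emph{Step 4: conclusion.} By \eqref{growth} with $n=1$, the conformal factor of $f$ in the coordinate $w$ is bounded near $w=0$. So $f$ extends to a Lipschitz map of $\Sp^2$, with $f^*h\ge c\,g_{\Sp^2}$. By \eqref{Lap} and \eqref{lsc}, $\Delta f$ is square integrable on a punctured disc about $w=0$. Since $Df$ is bounded, a cut-off shows that the distribution $\Delta f$ has no part supported at the puncture. Thus $f\in W^{2,2}$ near $w=0$, and $f$ is a weak immersion. Now combine \eqref{lsc} with Lemma \ref{approx}.
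\end{pf}

\subsection{Regularity of the minimizer}
Let $f$ be the minimizer of Proposition \ref{exist}. We work on a small conformal coordinate disc $V\subset\Sp^2$ that $f$ maps into a compact part of a chart of $M$. Constants may now depend on $f$ and on the charts.

\begin{lem}\label{Lq}
If $V$ is small enough, then $f\in W^{2,q}_{loc}(V)$ for some $q>2$.
\end{lem}

\begin{pf}
Fix $z\in V$. We claim that, for almost every $r$ with $\overline{B_r}=\overline{B_r(z)}\subset V$,
\begin{equation}\label{circle}
\|D^2f\|_{L^2(B_r)}\le C(T+r),\qquad\text{where }\ T=\Big(r^{1/2}\int_{\partial B_r}|D^2f|^{3/2}\Big)^{2/3}.
\end{equation}
The left side is bounded, so we may assume that $T$ is smaller than a fixed constant $T_0>0$, chosen below.

Put $v(x)=r^{-1}(f(z+rx)-f(z))$, so that $T=\|D^2v\|_{L^{3/2}(\partial B_1)}$. For almost every $r$, the trace of $Dv$ on $\partial B_1$ lies in $W^{1,3/2}$, and its derivative has $L^{3/2}$ norm at most $T$. Its values lie in the essential range of $Df$, a compact set of matrices of rank two. Let $L$ be the affine map that agrees with $v$ to first order at one point of $\partial B_1$. Since $W^{1,3/2}(\partial B_1)\subset H^{3/4}(\partial B_1)$,
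$$
\|v-L\|_{H^{7/4}(\partial B_1)}+\|\partial_\nu(v-L)\|_{H^{3/4}(\partial B_1)}\le CT .
$$
The trace map $u\mapsto(u,\partial_\nu u)$ from $H^{9/4}(B_1)$ to $H^{7/4}(\partial B_1)\times H^{3/4}(\partial B_1)$ has a bounded right inverse \cite[Ch.~1, Thm.~9.4]{LM}. Also $H^{9/4}(B_1)\subset C^1(\overline{B_1})$. So there is a map $u$ with the same boundary values and normal derivative as $v-L$, such that
$$
\|u\|_{C^1(\overline{B_1})}+\|u\|_{W^{2,2}(B_1)}\le CT .
$$

Define $\tilde f(z+rx)=f(z)+r(L+u)(x)$ on $B_r$, and $\tilde f=f$ elsewhere. Since $V$ is small, $\tilde f(B_r)$ stays in a fixed compact part of the chart. If $T_0$ is small, $D\tilde f$ stays in a fixed compact set of matrices of rank two. Moreover $f-\tilde f\in W^{2,2}_0(B_r)$ and $\|D^2\tilde f\|_{L^2(B_r)}\le CT$. So $\tilde f$ is a weak immersion. As the integrand of $F$ is at least $\frac14|H|^2$, minimality gives
$$
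\int_{B_r}|H_f|^2\,d\mu\le C\int_{B_r}\big(1+|D^2\tilde f|^2\big)\le C(T+r)^2 .
$$
By \eqref{Lap}, $\|\Delta f\|_{L^2(B_r)}\le C(T+r)$. Finally, $\|D^2\varphi\|_{L^2}=\|\Delta\varphi\|_{L^2}$ for $\varphi\in W^{2,2}_0(B_r)$. Taking $\varphi=f-\tilde f$ proves \eqref{circle}.

Now let $B_{2\rho}(z)\subset V$. By Fubini's theorem we can apply \eqref{circle} with a radius $r\in(\rho,2\rho)$ for which $\int_{\partial B_r}|D^2f|^{3/2}\le\frac2\rho\int_{B_{2\rho}}|D^2f|^{3/2}$. For $G=1+|D^2f|$ this yields
$$
\Big(\frac1{|B_\rho|}\int_{B_\rho}G^2\Big)^{1/2}\le C\Big(\frac1{|B_{2\rho}|}\int_{B_{2\rho}}G^{3/2}\Big)^{2/3}.
$$
Gehring's lemma \cite[Ch.~V, Prop.~1.1]{Gia} states that a nonnegative $G\in L^2(V)$ which satisfies this inequality for all discs $B_{2\rho}\subset V$ belongs to $L^q_{loc}(V)$ for some $q>2$.
\end{pf}

\begin{pro}\label{smooth}
The minimizer $f$ is a smooth immersion.
\end{pro}

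\begin{pf}
By Lemma \ref{approx}, on weak immersions we have
$$
F(f)=(1+\sigma)W(f)+\int(\sigma K^M_f+\tau)\,d\mu-4\pi\sigma .
$$
For $\varphi\in C_c^\infty(V,\R^3)$ and small $t$, the map $f+t\varphi$ is a weak immersion. So the derivative of $F(f+t\varphi)$ vanishes at $t=0$. The only term of this derivative that contains $D^2\varphi$ is
$$
\frac{1+\sigma}2\int h(H,g^{ij}\partial_{ij}\varphi)\sqrt{\det g}=\frac{1+\sigma}2\int h(H,\Delta\varphi),
$$
where the equality holds because $f$ is conformal. Let $Y=h(H,\cdot)\in L^2(V,\R^3)$. Together with \eqref{Lap}, we obtain in the sense of distributions
\begin{equation}\label{system}
\Delta Y=\diver Q_1+Q_0,\qquad\Delta f=e^{2\la}h^{-1}Y-\sum_i\Gamma(f)(\partial_if,\partial_if).
\end{equation}
Here $e^{2\la}=\frac12|Df|_h^2$, and $Q_0,Q_1$ are polynomials of degree at most two in $D^2f$ whose coefficients are smooth functions of $(f,Df)$.

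We use the interior Calder\'on--Zygmund and Schauder estimates \cite{GT}. If $\Delta u=\diver Q_1+Q_0$ with $Q_i\in L^p$, $1<p<\infty$, then $u\in W^{1,p}$; if $Q_i\in C^{j,\alpha}$, then $u\in C^{j+1,\alpha}$. When $Q_1=0$, one more derivative is gained. All spaces here and below are local.

Suppose $f\in W^{2,q}$ with $2<q<4$. Then $Q_i\in L^{q/2}$, so $Y\in W^{1,q/2}\subset L^{q'}$ with $\frac1{q'}=\frac2q-\frac12$. The second equation in \eqref{system} gives $f\in W^{2,q'}$. This step doubles the quantity $\frac12-\frac1q$. Start from Lemma \ref{Lq}, lowering $q$ slightly so that the value $4$ never occurs. After finitely many steps $q>4$. Then $Y$ and $Df$ are H\"older continuous, so $f\in C^{2,\alpha}$ for some $\alpha\in(0,1)$.

If $f\in C^{j,\alpha}$ with $j\ge2$, then $Q_i\in C^{j-2,\alpha}$, so $Y\in C^{j-1,\alpha}$ and $f\in C^{j+1,\alpha}$. Hence $f$ is smooth. The inequality $f^*h\ge c\,g_{\Sp^2}$ now holds everywhere, so $f$ is an immersion.
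\end{pf}

Propositions \ref{exist} and \ref{smooth} prove Theorem \ref{crit}.

\medskip
\noindent{\sc Proof of Theorem \ref{T1}}.\enspace By Lemma \ref{test} with $\sigma=\tau=0$, we have $\inf W_h<4\pi$. Take a minimizing sequence with $\sup_kW_h(f_k)<4\pi$. By Proposition \ref{apriori} it satisfies the hypotheses of Theorem \ref{crit}, so a smooth minimizer exists. By the same proposition, every minimizer is an embedding.\hfill\rule{2mm}{2mm}

\section{Proof of Theorems \ref{T2} and \ref{T3}}
Assume i), ii) and one of iiia), iiib). By ii), $M$ is complete. We keep minimizing sequences in a compact set by the strategy of \cite{MS}: first bound the diameter, then exclude escape to infinity.

\subsection{A priori estimates for spheres with $W_1<4\pi$}

\begin{lem}\label{diam}
Every $f\in[\Sp^2,M]$ satisfies $\diam f(\Sp^2)\le C\,W_1(f)$, where $C=C(\Lambda,\bar\rho)$.
\end{lem}

\begin{pf}
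Let $y\in f(\Sp^2)$, $d=\dist(y,\cdot)$ and $Z=\frac12\nabla d^2$. By the Hessian comparison theorem, there is $\rho=\rho(\Lambda,\bar\rho)\in(0,\bar\rho)$ such that $|\nabla Z-\mathrm{Id}|\le Cd^2$ where $d<\rho$. Repeat the proof of Lemma \ref{mono} with the field
$$
X=\big(\max(d,s)^{-2}-\rho^{-2}\big)_+Z .
$$
Its tangential divergence is $2s^{-2}+O(1)$ for $d<s$, and $2d^{-4}|Z^\perp|^2+O(1)$ for $s<d<\rho$. In the latter region $|\langle H,X\rangle|\le2d^{-4}|Z^\perp|^2+\frac18|H|^2$. Letting $s\to0$ gives
$$
2\pi\le\int_{f^{-1}(B_\rho(y))}\big(\tfrac18|H|^2+C\big)\,d\mu .
$$
Since $f(\Sp^2)$ is connected, it contains the centres of at least $\diam f(\Sp^2)/(2\rho)$ disjoint open balls of radius $\rho$. Sum the inequality over these balls.
\end{pf}

\begin{pro}\label{confine}
If $f_k\in[\Sp^2,M]$ and $\sup_kW_1(f_k)<4\pi$, then the images of the $f_k$ lie in one compact set.
\end{pro}

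\begin{pf}
The areas are less than $4\pi$, and the diameters are bounded by Lemma \ref{diam}. If the claim fails, then by completeness the images along a subsequence eventually leave every compact set. In case iiib), \eqref{Gauss} then gives $W(f_k)\ge4\pi$ for large $k$.

In case iiia), the images tend to infinity in $\R^3$, so $|h-\delta|+|Dh|\to0$ uniformly on them. Since the areas are bounded, Lemma \ref{comp} gives
$$
\sqrt{W_h(f_k)}\ge(1-o(1))\sqrt{W_e(f_k)}-o(1)\ge\sqrt{4\pi}-o(1).
$$
Both conclusions contradict $\sup_kW_1(f_k)<4\pi$.
\end{pf}

\subsection{Existence of smooth minimizers for $E_1$ and $W_1$}
\noindent{\sc Proof of Theorems \ref{T2} and \ref{T3}}.\enspace Let $F$ be $E_1$ or $W_1$. By Lemma \ref{test} with $\tau=1$, there is a minimizing sequence with $F(f_k)\le4\pi-\ve$ for some $\ve>0$. Since $W+\mu(\Sp^2)=W_1\le F$, the areas are bounded and $W(f_k)\le4\pi-\ve$. By Proposition \ref{confine} the images lie in a compact set.

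It remains to bound $W^\circ$. If $F=E_1$, then $W^\circ\le E_1\le4\pi-\ve$. If $F=W_1$ and $K^M\le2$, then \eqref{Gauss} gives
$$
W^\circ\le W+2\mu(\Sp^2)-4\pi\le2W_1-4\pi\le4\pi-2\ve .
$$
In both cases Theorem \ref{crit} applies.\hfill\rule{2mm}{2mm}

\begin{rem}
\rm The two existence theorems of \cite{KMS} for compact $M$ also follow. For $W_1$ the proof just given applies. For $F=\frac12\int|A|^2d\mu=W+W^\circ$ and $K^M>0$, Lemma \ref{test} gives $\inf F<4\pi$, and \eqref{Gauss} bounds the area along a minimizing sequence. So Theorem \ref{crit} applies again.
\end{rem}

\end{document}
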